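\documentclass[10pt,journal]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\title{On the Cost of Depth in Quantum Network Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Quantum network tomography estimates the noise of individual links from measurements made at the end-nodes. Flip stars, and more recently Pauli networks of arbitrary topology, are known to be identifiable. We ask how many probes are needed when intermediate nodes can apply gates but can neither prepare nor measure qubits. Let $\Lambda$ be the maximum, over paths from an end-node to a given link, of the product of the largest nontrivial Pauli eigenvalue moduli of the links on the path. We give an adaptive protocol that estimates the three parameters of the link to accuracy $\epsilon$ with $O(\Lambda^{-2}\epsilon^{-2})$ probes as $\epsilon\to0$. It uses no entanglement, and it improves the dependence on depth of unicast and Mergecast probing at least quadratically. We also bound the Quantum Fisher Information Matrix of every protocol, including adaptive and entangled ones, by tracking the entropy that the links produce. The two bounds match, up to a factor that depends only on the target link, when the other links are compositions of independent flips of which one dominates. For independent flips in general, which include depolarizing noise, the lower bound scales as $\Lambda^{-3/2}$, and for arbitrary Pauli links as $\Lambda^{-1}$. A cost exponential in depth is therefore unavoidable.
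\end{abstract}

\section{Introduction}

A quantum network is useful only if its links are good enough for the task at hand. Routing, purification and error decoding all depend on knowing which errors each link introduces. Users, however, usually have no access to the preparation and measurement hardware inside the network. \textit{Quantum Network Tomography} (QNT) was proposed to infer link noise from the end-nodes alone~\cite{de2022quantum}.

De Andrade, Navas, Monta\~no and Towsley~\cite{de2023characterization} gave six protocols that identify the links of a bit-flip star, and compared them through the trace of the inverse \textit{Quantum Fisher Information Matrix} (QFIM). They raised the questions of general Pauli noise, of adaptive protocols, and of when entanglement is needed for optimal estimation. Depolarizing stars were treated in~\cite{de2024quantum}. Wang et al.~\cite{wang2025mergecast} then showed that Pauli links are identifiable in general topologies, even if intermediate nodes cannot prepare states. Their Mergecast protocol combines two probes with a CNOT gate and forwards the result to a third end-node. Later work extracts link estimates from distillation statistics~\cite{wang2026freeriding}, optimizes the placement of monitors~\cite{raghunadhan2026learnability}, and accounts for imperfect swapping and memories~\cite{raghunadhan2026nonidealities}.

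These works evaluate particular families of probes. The signal of such a probe decays on its way to a link and again on its way out, so links deep in the network are expensive to estimate. The QFIM of a given probe does not tell whether a different protocol could avoid this cost. Bounds for all adaptive protocols are known for a single channel to which one has direct access~\cite{pirandola2017ultimate}, but they do not depend on the position of the channel in a network. We show that the decay on the way out can be removed, whereas a cost exponential in the length of the way in cannot.

Our methods draw on several earlier ideas. Concentrating the polarization of many noisy qubits into a few is algorithmic cooling~\cite{schulman1999molecular}, and the permutation we use for it is, up to relabeling, that of Raeisi, Kieferov\'a and Mosca~\cite{raeisi2019novel}. Tracking the entropy deficit of a noisy circuit without fresh qubits goes back to Aharonov et al.~\cite{aharonov1996limitations} (see also~\cite{benor2013refrigerator}), and bounding information by contraction along paths goes back to Evans and Schulman~\cite{evans1999signal}. Entropy contraction in the presence of a quantum reference was studied by Gao and Rouz\'e~\cite{gao2022complete}, whose use of the Bogoliubov--Kubo--Mori metric we follow, and by Hirche et al.~\cite{hirche2026conditional}. Limits on the estimation of a single parameter from heat dissipation or restricted control appear in~\cite{chu2022thermodynamic,zhou2024limits}.

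\subsection{Contributions}

We work in the access model of~\cite{wang2025mergecast}, in which intermediate nodes have fewer capabilities than in~\cite{de2023characterization}. The quantity $\Lambda_e$, defined in \eqref{eq:Lambda}, is the largest polarization that can be carried from an end-node to the link $e$.

\begin{itemize}
\item We give an adaptive protocol for Pauli networks of any topology. It finds its own route and estimates all parameters of $e$, including their signs, with $O(\Lambda_e^{-2}\epsilon^{-2})$ probes plus a term polylogarithmic in $1/\epsilon$ (Theorem~\ref{th:upper}).
\item We bound the QFIM of every protocol in the model (Theorem~\ref{th:lower}). The bound allows adaptivity, unlimited quantum memory, unlimited traffic between intermediate nodes, and unlimited entanglement among end-nodes. We know of no earlier bound of this generality that depends on the depth of the link.
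\item For networks of biased flip links, the two results determine the number of probes to be $\Theta(\Lambda_e^{-2}\epsilon^{-2})$, with constants independent of the topology and the depth (Corollary~\ref{cor:tight}). For other Pauli networks they determine the exponent of $\Lambda_e$ within a factor of two, and within $4/3$ for depolarizing links. We do not close this gap.
\item For the flip stars of~\cite{de2023characterization}, we attain the optimal covariance with product states, local measurements and a logarithmic number of additional link uses (Proposition~\ref{prop:star}).
\end{itemize}

Section~\ref{sec:background} defines the model and recalls the tools we need. Section~\ref{sec:blocks} develops the building blocks, and Section~\ref{sec:protocols} assembles them into tomography protocols. Section~\ref{sec:evaluation} proves the lower bound and compares the protocols with it. Section~\ref{sec:conclusion} concludes.

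\section{Background}\label{sec:background}

A network is a connected simple graph with $n$ nodes, divided into end-nodes and intermediate nodes. There is at least one end-node. Each use of a link $f$, in either direction, applies the Pauli channel
\begin{equation}
\cE_f(\rho)=\sum_{P\in\{I,X,Y,Z\}}p_{f,P}\,P\rho P
\end{equation}
to one qubit. From now on $P$ and $P'$ range over the \textit{axes} $X,Y,Z$. The parameters of the link are its eigenvalues, defined by $\cE_f(P)=\lambda_{f,P}P$. If its four probabilities are sorted as $p_1\ge p_2\ge p_3\ge p_4$, then
\begin{align}
\lambda_f^*&:=\max_P|\lambda_{f,P}|=p_1+p_2-p_3-p_4,\label{eq:lstar}\\
\kappa_f&:=4p_4\le 1-\lambda_f^*.\label{eq:kappa}
\end{align}
For a target link $e$ we define
\begin{equation}
\Lambda_e=\max_{\Gamma}\prod_{f\in\Gamma}\lambda_f^*,\label{eq:Lambda}
\end{equation}
where $\Gamma$ ranges over paths from an end-node to an endpoint of $e$, and the empty product is one. The maximum is attained by a path that does not use $e$, so $\Lambda_e$ does not depend on $\cE_e$.

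The flip channel along $P$ with parameter $\mu\in[-1,1]$ is
\begin{equation}
\cB_{P,\mu}(\rho)=\tfrac{1+\mu}{2}\rho+\tfrac{1-\mu}{2}P\rho P .
\end{equation}
The links of~\cite{de2023characterization} are $\cB_{X,2\theta-1}$. We say that a link has \textit{independent flips} if it equals $\cB_{X,\mu_X}\cB_{Y,\mu_Y}\cB_{Z,\mu_Z}$. In that case $\lambda_X=\mu_Y\mu_Z$, and cyclically. We call such a link \textit{biased} if the smallest $|\mu_P|$ is at most the product of the other two, or equivalently
\begin{equation}
|\mu_X\mu_Y\mu_Z|\le(\lambda^*)^2 .\label{eq:biased}
\end{equation}
Single flips are biased, and so is any combination of independent bit and phase flips. A depolarizing channel with eigenvalue $\lambda\in(0,1)$ has independent flips, with $\mu_P=\sqrt\lambda$, but is not biased. It becomes biased when followed by a flip with $|\mu|\le\sqrt\lambda$. The biased links form a subset of the Pauli channels with nonempty interior.

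\subsection{System model}

Each intermediate node starts with any finite number of qubits, maximally mixed and uncorrelated with everything else. A \textit{protocol} is a finite sequence of steps of three kinds.
\begin{enumerate}
\item The end-nodes jointly apply a quantum instrument to their registers, and add its outcome to a classical history.
\item An intermediate node applies a unital channel, for instance a unitary, to the qubits it holds.
\item A node sends one of its qubits through an incident link.
\end{enumerate}
The choice of each step may depend on the history. Discarding a qubit amounts to never using it again. A \textit{probe} is a qubit sent through a link by an end-node. A protocol has \textit{budget} $M$ if it sends at most $M$ probes on every history. It is \textit{$(\epsilon,\delta)$-accurate} for $e$ if, with probability at least $1-\delta$, its estimates satisfy $|\hat\lambda_{e,P}-\lambda_{e,P}|\le\epsilon$ for all three axes. We take $\epsilon,\delta\in(0,1)$.

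The lower bound holds for all such protocols. Our own protocols use only single-qubit preparations and measurements at the end-nodes, and only basis changes and reversible classical logic elsewhere. For them we assume that the topology is known and that no link is entirely useless.

\begin{assumption}\label{as:axis}
A number $\lambda_0>0$ is known and, for each link, an axis whose eigenvalue has modulus at least $\lambda_0$ is known.
\end{assumption}

Bit-flip links satisfy this with the axis $X$ and $\lambda_0=1$. If all eigenvalues are bounded away from zero, any axis will do. The number $\lambda_0$ affects only lower-order terms.

\subsection{Quantum parameter estimation}

Let $\cF_e$ be the $3\times3$ QFIM of the final state of the end-nodes, history included, with respect to the eigenvalues of $e$. By the quantum Cram\'er--Rao bound~\cite{helstrom1969quantum}, $\Tr[\cF_e^{-1}]$ is a lower bound on the sum of the variances of unbiased estimators of these eigenvalues, even if all other links are known.

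We write $S$ for the von Neumann entropy and $D$ for the relative entropy, both in nats. For $\rho\ge0$ and a Hermitian $A$ supported on the support of $\rho$, the Bogoliubov--Kubo--Mori form is
\begin{equation}
Q(\rho;A)=\int_0^\infty\Tr[A(\rho+s)^{-1}A(\rho+s)^{-1}]\,ds .\label{eq:Q}
\end{equation}
We use the following standard facts~\cite{petz1996monotone,lesniewski1999monotone,gao2022complete}.
\begin{itemize}
\item[(Q1)] $Q$ is a nonnegative quadratic form in $A$. It is additive over direct sums, and $Q(c\rho;cA)=cQ(\rho;A)$ for $c>0$.
\item[(Q2)] $Q$ is jointly convex, and does not increase when a channel is applied to both arguments.
\item[(Q3)] If $\rho\ge c\tau$ with $c>0$, then $Q(\rho;A)\le Q(\tau;A)/c$.
\item[(Q4)] If $\tau$ and $\tau+A$ are states and $A$ is supported on the support of $\tau$, then
\[
D(\tau+A\|\tau)=\int_0^1(1-t)\,Q(\tau+tA;A)\,dt .
\]
\item[(Q5)] The quantum Fisher information of a family $\rho(x)$ is at most $Q(\rho;\partial_x\rho)$.
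\end{itemize}

\section{State distribution and counting protocols}\label{sec:blocks}

Instead of sending each probe back to an end-node, we let an intermediate node count flips in a register and return only the count. The count has logarithmic length, so it can be protected at little cost. The obstacle is that both counting and protecting require qubits in a known state, which an intermediate node cannot prepare. It must extract them from the probes.

\subsection{Routes}

To send a bit along the axis $P$ of a link $f$, the sender rotates the $Z$ basis to the eigenbasis of $P$, and the receiver undoes the rotation. The bit is flipped with probability $(1-\lambda_{f,P})/2$. All registers in this section therefore hold classical bits, and any permutation of their values is an allowed unitary.

A \textit{route} $r$ is a path that starts at an end-node and has only intermediate nodes in its interior, together with an axis $P_f$ for each of its links. A zero forwarded along $r$ arrives as a bit $x$ with \textit{polarization}
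\begin{equation}
\mathbb{E}[(-1)^x]=b(r):=\prod_{f\in r}\lambda_{f,P_f}.
\end{equation}
Different probes give independent bits. Every initial segment of $r$ has polarization of modulus at least $|b(r)|$.

\subsection{Clean bits}

\begin{lemma}\label{lem:cool}
Suppose that a node receives independent bits of polarization $b$, where $|b|\ge\beta>0$ and only $\beta$ is known. Using $O(\beta^{-2}\ln(2/\delta))$ of these bits, it can produce by permutations a bit that equals zero with probability at least $1-\delta$. It needs a register of $O(1+\log(1+\beta^{-1}\ln(2/\delta)))$ bits, whose initial value is arbitrary.
\end{lemma}

\begin{proof}
Let $L$ be the least power of two with $L\ge\max\{4,4\beta^{-1}\ln(2/\delta)\}$, and let $T=\lceil2L/\beta\rceil$. The register holds $j\in\{0,\dots,L-1\}$. For each of $T$ incoming bits $x$, the node applies to $(j,x)$ the permutation
\[
(j,0)\leftrightarrow(j+1,1),\qquad 0\le j\le L-2,
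\]
which fixes $(L-1,0)$ and $(0,1)$. It then discards the bit. Thus $j$ moves up on a zero and down on a one, unless it is at the corresponding end of its range.

Let $d_t$ be the distance of $j$, after $t$ steps, from the end toward which it drifts. Then $d_{t}\le\max\{0,d_{t-1}+\xi_{t}\}$, where the $\xi_t\in\{\pm1\}$ are independent with mean $-|b|$. With $W_t=\xi_1+\dots+\xi_t$, induction gives
\[
d_T\le\max\Big\{d_0+W_T,\ \max_{0\le t\le T}(W_T-W_t)\Big\}.
\]
By the gambler's ruin formula, the second term reaches $L/4$ with probability at most
\[
\Big(\frac{1-|b|}{1+|b|}\Big)^{L/4}\le e^{-\beta L/2}.
\]
The first term reaches $L/4$ only if $W_T\ge-L\ge-\beta T/2$. By Hoeffding's inequality, this has probability at most $e^{-\beta^2T/8}\le e^{-\beta L/4}$. Hence $d_T<L/4$ except with probability $2e^{-\beta L/4}\le\delta$.

If $d_T<L/4$, the two leading bits of $j$ are equal, whatever the sign of $b$. A CNOT between them leaves a zero in its target.
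\end{proof}

We call the output a \textit{clean bit}. A used probe can take its place in the register, so the procedure can be repeated.

\subsection{Counting and reporting}

\begin{lemma}\label{lem:count}
Let $r$ and $r'$ be routes along the same path of $h\ge1$ links, and let $\beta$ be known, with $0<\beta\le|b(r')|$. Under Assumption~\ref{as:axis}, the end-nodes can learn the number of ones among $m$ bits delivered along $r$, except with probability $\delta$, using
\[
m+O(h\lambda_0^{-2}\beta^{-2}\ell^3)
\]
probes, where $\ell=\ln(3hm/(\beta\lambda_0\delta))$. Each node stores $O(\lambda_0^{-2}\ell)$ qubits at a time.
\end{lemma}

\begin{proof}
If the path ends at an end-node, that node measures the bits. Otherwise, the last node forms a counter from $B=\lceil\log_2(m+1)\rceil$ clean bits and increments it under the control of each arriving bit. The counter is then passed back along the path, one bit and one link at a time, as follows.

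Let $k$ be the least odd integer with $k\ge2\lambda_0^{-2}\ln(4hB/\delta)$. To pass a bit $y$, the sender takes two blocks of $k$ clean bits and adds $y$ to every bit of the second block. It sends both blocks along the axis given by Assumption~\ref{as:axis}. The receiver adds the majorities of both blocks, modulo two, to a clean bit.

If the eigenvalue of the axis is positive, each majority equals the value sent. If it is negative, each majority equals the complement. By Hoeffding's inequality, this fails for a given block with probability at most $e^{-k\lambda_0^2/2}\le\delta/(4hB)$. For either sign, the sum of the two majorities is $y$. There are $2hB$ blocks, so the probability that one fails is at most $\delta/2$.

The procedure consumes at most
\[
K=B+hB(2k+1)=O(h\lambda_0^{-2}\ell^2)
\]
clean bits. We produce each one when it is needed, by Lemma~\ref{lem:cool} with failure probability $\delta/(2K)$, from probes sent along an initial segment of $r'$. Each costs $O(\beta^{-2}\ell)$ probes. A union bound gives total failure probability at most $\delta$. A node stores one cooling register, at most $B$ bits of the count, and $O(k)$ further bits.
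\end{proof}

\section{Quantum Network Tomography Protocols}\label{sec:protocols}

\subsection{Flip stars}

In a flip star the building blocks are exact, because the state $\ket{+}$ is not affected by bit flips. Let link $j$ apply $\rho\mapsto\theta_j\rho+(1-\theta_j)X\rho X$, with $0<\theta_j<1$.

\begin{proposition}\label{prop:star}
Any protocol that uses each link of the star at most $m$ times has QFIM at most $\operatorname{diag}\big(m/(\theta_j(1-\theta_j))\big)$. There is a protocol with product states and single-qubit measurements that uses each link $m+2\lceil\log_2(m+1)\rceil$ times and gives independent unbiased estimates of variance $\theta_j(1-\theta_j)/m$.
\end{proposition}

\begin{proof}
The first claim is the usual simulation argument~\cite{pirandola2017ultimate}. The final state is the output of a fixed channel whose input consists of $m$ independent flip indicators for each link. Its QFIM is thus at most the Fisher information matrix of these indicators.

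For the second claim, end-node $j$ sends $B=\lceil\log_2(m+1)\rceil$ qubits in the state $\ket+$. The center applies Hadamard gates and obtains a counter set to zero. The end-node then sends $m$ qubits in the state $\ket0$, each of which controls an increment. The center returns the counter along the axis $X$, without error. The count $K_j$ is binomial with parameters $m$ and $1-\theta_j$, and we set $\hat\theta_j=1-K_j/m$.
\end{proof}

The Independent Encoding protocol of~\cite{de2022quantum,de2023characterization} attains the same variance with $m$ global GHZ measurements and state preparation at the center. If the center can store $O(\log m)$ qubits, neither resource gives an asymptotic advantage per link use.

\subsection{Estimators}

Let $e=\{u,v\}$, and let $r$ be a route to $u$ that avoids $v$ and contains no end-node other than its first node. Write $r_P$ for $r$ followed by $e$ along the axis $P$, so that $b(r_P)=b(r)\lambda_{e,P}$. We send $m$ probes along each of $r,r_X,r_Y,r_Z$ and obtain the four counts by Lemma~\ref{lem:count}. A count $K$ gives the empirical polarization $\hat b=1-2K/m$. The \textit{ratio estimator} is
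\begin{equation}
\hat\lambda_{e,P}=\hat b(r_P)/\hat b(r),\label{eq:ratio}
\end{equation}
truncated to $[-1,1]$. If $r$ is empty, we set $\hat b(r)=1$.

\begin{proposition}\label{prop:ratio}
Let $r$ have $h-1$ links, and let $\beta$ be known, with $0<\beta\le|b(r)|$. Under Assumption~\ref{as:axis}, the ratio estimator is $(\epsilon,\delta)$-accurate with
\[
\beta^{-2}\big[72\,\epsilon^{-2}\ln(16/\delta)+O(h\lambda_0^{-4}\ell^3)\big]
\]
probes, where $\ell=\ln(3h/(\beta\lambda_0\epsilon\delta))$.
\end{proposition}

\begin{proof}
Take $m=\lceil18\beta^{-2}\epsilon^{-2}\ln(16/\delta)\rceil$, and run each count with failure probability $\delta/8$. The clean bits are supplied along $r$, extended to $v$ by the axis of Assumption~\ref{as:axis}. This route has polarization of modulus at least $\beta\lambda_0$, so Lemma~\ref{lem:count} gives the stated cost.

Let $s=\beta\epsilon/3$. By Hoeffding's inequality, each empirical polarization is within $s$ of its mean, except with probability $2e^{-ms^2/2}\le\delta/8$. If none of the eight bad events occurs, then before truncation
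\[
|\hat\lambda_{e,P}-\lambda_{e,P}|
=\frac{|\hat b(r_P)-\lambda_{e,P}\hat b(r)|}{|\hat b(r)|}
\le\frac{2s}{\beta-s}\le\epsilon .
\]
Truncation does not increase the error.
\end{proof}

The ratio involves no square root, and hence no sign ambiguity. It also applies at nodes of degree two, where the two adjacent links are estimated separately.

\subsection{The adaptive protocol}

The best route and its polarization are not known in advance. We find them with Dijkstra's algorithm, estimating each link when it is first reached. Every node $x$ has a label $\pi_x$. Initially, end-nodes have label one and the empty route, the other nodes have label zero, and all nodes are unsettled. The following steps are repeated.
\begin{enumerate}
\item Settle an unsettled node $u$ of largest label. In the next two steps, use its route and $\beta=2\pi_u/3$.
\item If $u$ is an endpoint of $e$, run the ratio estimator on $e$ with parameters $(\epsilon,\delta/2)$, output the result, and stop.
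\item Otherwise, for each link $f=\{u,v\}$ with $v$ unsettled, run the ratio estimator with parameters $(\lambda_0/(4n),\delta/n^2)$. Let $\hat\lambda_f^*=\max_P|\hat\lambda_{f,P}|$, and let $P_f$ attain the maximum. If $\pi_u\hat\lambda_f^*>\pi_v$, set $\pi_v=\pi_u\hat\lambda_f^*$ and give $v$ the route of $u$ followed by $f$ along $P_f$.
\end{enumerate}

\begin{theorem}\label{th:upper}
Consider any Pauli network satisfying Assumption~\ref{as:axis}, and any link $e$. With probability at least $1-\delta$, the adaptive protocol estimates all three eigenvalues of $e$ within $\epsilon$, and sends at most
\begin{equation}
\Lambda_e^{-2}\big[288\,\epsilon^{-2}\ln(32/\delta)+O(n^4\lambda_0^{-4}\ell^3)\big]\label{eq:upper}
\end{equation}
probes, where $\ell=\ln(3n/(\Lambda_e\lambda_0\epsilon\delta))$. On the same event, each node stores $O(\lambda_0^{-2}\ell)$ qubits at a time.
\end{theorem}

\begin{proof}
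Suppose that all calls to the estimator so far have succeeded. Since $\lambda_f^*\ge\lambda_0$, each link estimated in Step 3 satisfies
\begin{align*}
\hat\lambda_f^*&\ge\lambda_f^*-\tfrac{\lambda_0}{4n}\ge\big(1-\tfrac1{4n}\big)\lambda_f^*\ge\tfrac34\lambda_0,\\
|\lambda_{f,P_f}|&\ge\hat\lambda_f^*-\tfrac{\lambda_0}{4n}\ge\big(1-\tfrac1{3n}\big)\hat\lambda_f^* .
\end{align*}
A route has fewer than $n$ links, so the route of $u$ has polarization of modulus at least $(1-\frac1{3n})^n\pi_u\ge2\pi_u/3$. It contains only settled nodes, and no end-node after the first, because the routes of end-nodes are never replaced. The next call therefore meets the hypotheses of Proposition~\ref{prop:ratio}. Step 3 makes at most $n^2/2$ calls in total, so all calls succeed with probability at least $1-\delta$.

Next we bound the labels from below. Nodes are settled in order of nonincreasing label, since $\hat\lambda_f^*\le1$. Let $x_0,\dots,x_k$ be a path attaining \eqref{eq:Lambda}. When a node $u$ is about to be settled, $x_k$ is still unsettled. Let $x_i$ be the first unsettled node of the path. For $1\le j\le i$, there are two cases. Either the link $f=\{x_{j-1},x_j\}$ was estimated when $x_{j-1}$ was settled, or $x_j$ was settled before $x_{j-1}$. In both cases,
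\[
\pi_{x_j}\ge\big(1-\tfrac1{4n}\big)\lambda_f^*\,\pi_{x_{j-1}} .
\]
It follows that $\pi_u\ge\pi_{x_i}\ge\frac34\Lambda_e$, so every call has $\beta\ge\Lambda_e/2$.

By Proposition~\ref{prop:ratio}, the final call costs the first term of \eqref{eq:upper} plus $O(\Lambda_e^{-2}n\lambda_0^{-4}\ell^3)$. Each earlier call costs $O(\Lambda_e^{-2}(n^2\lambda_0^{-2}\ell+n\lambda_0^{-4}\ell^3))$. Summing gives \eqref{eq:upper}. The memory bound follows from Lemma~\ref{lem:count}.
\end{proof}

Running the protocol for each link in turn, with $\delta$ divided by the number of links, characterizes the whole network.

\section{Evaluation}\label{sec:evaluation}

We now compare the adaptive protocol with all other protocols in the model. The argument has three parts. We first bound the fraction of a qubit's entropy deficit that survives a link. We then show that a protocol learns about a link only by producing entropy in it. Finally, we bound the entropy that a given number of probes can produce in a deep link.

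\subsection{Contraction of the entropy deficit}

Let $\rho$ be a state of a qubit and an arbitrary finite-dimensional reference $R$. All channels in this subsection act on the qubit. Let $\Pi_P=\cB_{P,0}$ and $\Pi\rho=\frac I2\otimes\rho_R$. Then $\Pi=\Pi_P\Pi_{P'}$ for $P\ne P'$. Define
\begin{align}
N(\rho)&=D(\rho\|\Pi\rho)=S(\Pi\rho)-S(\rho),\\
C_P(\rho)&=D(\rho\|\Pi_P\rho)=S(\Pi_P\rho)-S(\rho).
\end{align}
The \textit{deficit} $N(\rho)$ is $\ln2$ minus the entropy of the qubit conditioned on $R$, so $0\le N(\rho)\le2\ln2$. It is convex in $\rho$, and does not increase under Pauli channels or when part of $R$ is traced out. A Pauli channel $\cE$ preserves $\Pi\rho$, so the entropy that it produces is
\begin{equation}
S(\cE\rho)-S(\rho)=N(\rho)-N(\cE\rho).\label{eq:production}
\end{equation}
Write $\rho=\Pi\rho+\sum_P\Delta_P$, with $\Delta_P$ of the form $P\otimes A_P$. Then
\[
\Pi_P\rho=\Pi\rho+\Delta_P,\qquad \cE\rho=\Pi\rho+\sum_P\lambda_P\Delta_P .
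\]
Let $g_P=Q(\Pi\rho;\Delta_P)$. Since $\Pi\rho$ is proportional to the identity on the qubit, \eqref{eq:Q} shows that terms with different Pauli factors, the identity included, are orthogonal for the form $Q(\Pi\rho;\cdot)$.

\begin{lemma}\label{lem:flip}
For every $\rho$, every $\mu\in[-1,1]$ and all $P\neq P'$,
\begin{align}
C_P(\cB_{P,\mu}\rho)&\le\mu^2C_P(\rho),\label{eq:flip}\\
C_P(\rho)+C_{P'}(\rho)&\ge N(\rho),\label{eq:uncertainty}\\
N(\rho)\le g_X+g_Y+g_Z&\le3N(\rho).\label{eq:compare}
\end{align}
\end{lemma}

\begin{proof}
Let $\tau=\Pi_P\rho$, $A=\rho-\tau$, and $G(t)=Q(\tau+tA;A)$ for $|t|<1$. Conjugation by $P$ fixes $\tau$ and negates $A$, so $G$ is even. It is convex by (Q2), and hence nondecreasing in $|t|$. Since $\cB_{P,\mu}\rho=\tau+\mu A$, (Q4) gives
\[
C_P(\cB_{P,\mu}\rho)=\mu^2\int_0^1(1-t)G(\mu t)\,dt\le\mu^2C_P(\rho).
\]
This is \eqref{eq:flip}. The same formula with $\mu=1$ gives
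\begin{equation}
C_P(\rho)\ge\tfrac12G(0)=\tfrac12Q(\Pi_P\rho;\rho-\Pi_P\rho).\label{eq:half}
\end{equation}

Inequality \eqref{eq:uncertainty} is a form of the uncertainty relation of Berta et al.~\cite{berta2010uncertainty}. It follows from
\begin{equation}
N(\rho)=C_P(\rho)+N(\Pi_P\rho)\label{eq:split}
\end{equation}
and $N(\Pi_P\rho)=D(\Pi_P\rho\|\Pi_P\Pi_{P'}\rho)\le C_{P'}(\rho)$.

For \eqref{eq:compare}, let $\Delta=\sum_P\Delta_P$. We have $\Pi\rho+t\Delta\ge(1-t)\Pi\rho$ for $0\le t<1$. By (Q3), (Q4) and orthogonality, $N(\rho)\le Q(\Pi\rho;\Delta)=\sum_Pg_P$. In the other direction, \eqref{eq:half} applied to the state $\Pi_P\rho$ and the axis $P'$ gives
\[
N(\Pi_P\rho)=C_{P'}(\Pi_P\rho)\ge g_P/2 .
\]
By \eqref{eq:split} and \eqref{eq:uncertainty}, $N(\Pi_P\rho)+N(\Pi_{P'}\rho)\le N(\rho)$. Hence $g_P+g_{P'}\le2N(\rho)$. Summing over the three pairs of axes completes the proof.
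\end{proof}

For a Pauli channel $\cE$, let $\eta$ be the least constant such that $N(\cE\rho)\le\eta N(\rho)$ for all references and all states.

\begin{proposition}\label{prop:eta}
Every Pauli channel has $\eta\le\lambda^*$. A channel with independent flips has
\begin{equation}
\eta\le\max\{(\lambda^*)^2,\ |\mu_X\mu_Y\mu_Z|\}\le(\lambda^*)^{3/2}.\label{eq:eta}
\end{equation}
In particular, a biased channel has $\eta\le(\lambda^*)^2$.
\end{proposition}

\begin{proof}
Let $\cU_k$ apply one of the $k$ most likely Pauli operators, identity included, uniformly at random. Then
\[
\cE=(p_1-p_2)\cU_1+2(p_2-p_3)\cU_2+3(p_3-p_4)\cU_3+4p_4\cU_4 .
\]
The channels $\cU_1$ and $\cU_2$ do not increase $N$, and $\cU_4=\Pi$ reduces it to zero. The three eigenvalues of $\cU_3$ are $\pm1/3$. Applying the two sides of \eqref{eq:compare} in turn gives
\[
N(\cU_3\rho)\le\tfrac19\sum_Pg_P\le\tfrac13N(\rho).
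\]
By convexity and \eqref{eq:lstar},
\[
\eta\le(p_1-p_2)+2(p_2-p_3)+(p_3-p_4)=\lambda^* .
\]

Now consider independent flips. Negating $\mu_P$ composes the channel with conjugation by $P$, which preserves $N$. By continuity, we may therefore assume $\mu_P=e^{-\gamma_P}$ with $0\le\gamma_P<\infty$. Number the axes so that $\gamma_1\le\gamma_2\le\gamma_3$, and let
\[
\gamma^*=\min\{2(\gamma_1+\gamma_2),\ \gamma_1+\gamma_2+\gamma_3\}.
\]
Since $\lambda^*=e^{-\gamma_1-\gamma_2}$, the maximum in \eqref{eq:eta} is $e^{-\gamma^*}$. The second inequality in \eqref{eq:eta} follows from $\gamma_3\ge(\gamma_1+\gamma_2)/2$.

We claim that every state satisfies
\begin{equation}
2\sum_i\gamma_iC_i\ge\gamma^*N .\label{eq:rate}
\end{equation}
If $\gamma_3\ge\gamma_1+\gamma_2$, the left side is at least $2\gamma_1(C_1+C_3)+2\gamma_2(C_2+C_3)$. Otherwise, it equals
\[
\sum_{\text{cyclic }(i,j,k)}(\gamma_i+\gamma_j-\gamma_k)(C_i+C_j),
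\]
where the three coefficients are nonnegative and sum to $\gamma_1+\gamma_2+\gamma_3$. In both cases \eqref{eq:uncertainty} gives \eqref{eq:rate}.

Write $\cE=\mathcal G^k$, where $\mathcal G$ is the composition of the three flips with parameters $e^{-\gamma_P/k}$. During one application of $\mathcal G$ to a state $\rho$, suppose that the flip along $P$ maps $\omega$ to $\omega'$. It preserves $\Pi_P\omega$. By \eqref{eq:flip}, it therefore produces entropy
\begin{align*}
C_P(\omega)-C_P(\omega')&\ge(e^{2\gamma_P/k}-1)\,C_P(\omega')\\
&\ge(2\gamma_P/k)\,C_P(\mathcal G\rho).
\end{align*}
The last step holds because the remaining flips commute with $\Pi_P$ and so cannot increase $C_P$. Summing over the three flips and using \eqref{eq:production} and \eqref{eq:rate}, we obtain
\[
N(\rho)-N(\mathcal G\rho)\ge(\gamma^*/k)N(\mathcal G\rho).
\]
Thus $\eta\le(1+\gamma^*/k)^{-k}$, and letting $k\to\infty$ proves \eqref{eq:eta}. The claim for biased channels follows from \eqref{eq:biased}.
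\end{proof}

\subsection{Fisher information and entropy production}

Fix a protocol and a target link $e$. At any transmission, let $\rho$ be the state of the entire network, conditioned on the history, just before the transmission. We regard everything except the transmitted qubit as the reference. If the link used is $f$, put
\begin{equation}
a=N(\rho),\qquad a'=N(\cE_f\rho),\qquad\sigma=a-a' .\label{eq:aa}
\end{equation}
Thus $a'\le\eta_fa$, and $\sigma$ is the entropy produced. Let $\Sigma_e$ be the expected sum of $\sigma$ over all uses of $e$.

\begin{lemma}\label{lem:fisher}
If $\kappa_e>0$, then
\[
\Tr\cF_e\le\frac{3\,\Sigma_e}{\kappa_e(1-\lambda_e^*)} .
\]
\end{lemma}

\begin{proof}
Pad the protocol so that all histories have the same number of steps. Let $\rho_{t,y}$ be the unnormalized state of the network after $t$ steps with history $y$. Write $\partial_P=\partial/\partial\lambda_{e,P}$ and
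\[
J_t=\sum_y\sum_PQ(\rho_{t,y};\partial_P\rho_{t,y}).
\]
This is well defined. Indeed, $\rho_{t,y}$ is a sum of fixed positive semidefinite operators weighted by monomials in the four probabilities of $e$. These probabilities are positive, so $\partial_P\rho_{t,y}$ is supported on the support of $\rho_{t,y}$.

Initially $J_0=0$. By (Q1) and (Q2), a step that does not use $e$ does not increase the contribution of its history. By (Q2) and (Q5), the final value of $J_t$ is at least $\Tr\cF_e$.

Consider a use of $e$ on a history with unnormalized state $\rho$, and write $\dot\rho=\partial_P\rho$ and $\kappa=\kappa_e$. By \eqref{eq:kappa}, $\cE_e=(1-\kappa)\cE'+\kappa\Pi$ for some Pauli channel $\cE'$. The new state and its derivative are
\begin{align*}
\cE_e\rho&=(1-\kappa)\,\cE'\rho+\kappa\,\Pi\rho,\\
\cE_e\dot\rho+\Delta_P&=(1-\kappa)\,\cE'\dot\rho+\kappa\,(\Pi\dot\rho+\Delta_P/\kappa).
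\end{align*}
Joint convexity, the orthogonality of $\Pi\dot\rho$ and $\Delta_P$, and monotonicity give
\begin{align*}
&Q(\cE_e\rho;\cE_e\dot\rho+\Delta_P)\\
&\quad\le(1-\kappa)Q(\cE'\rho;\cE'\dot\rho)+\kappa Q(\Pi\rho;\Pi\dot\rho)+g_P/\kappa\\
&\quad\le Q(\rho;\dot\rho)+g_P/\kappa .
\end{align*}
By \eqref{eq:compare} and homogeneity, $\sum_Pg_P\le3a\Tr\rho$, and $\Tr\rho$ is the probability of the history. By Proposition~\ref{prop:eta}, $a\le\sigma/(1-\lambda_e^*)$. Summing over all steps and histories proves the lemma.
\end{proof}

\subsection{Entropy production in a deep link}

In analogy with \eqref{eq:Lambda}, let
\begin{equation}
H_e=\max_\Gamma\prod_{f\in\Gamma}\eta_f .
\end{equation}
Like $\Lambda_e$, this does not depend on $\cE_e$.

\begin{lemma}\label{lem:budget}
Every protocol with budget $M$ satisfies $\Sigma_e\le2\ln2\cdot MH_e$.
\end{lemma}

\begin{proof}
Let $U$ be a set of intermediate nodes. Let $A$ be the qubits that these nodes currently hold, $|A|$ their number, and $R$ all other registers of the network. For the state conditioned on the history, define
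\begin{align*}
\Phi_U&=|A|\ln2-S(\rho_{AR})+S(\rho_R)\\
&=D\big(\rho_{AR}\,\big\|\,2^{-|A|}I_A\otimes\rho_R\big).
\end{align*}
This is nonnegative, and it is zero initially. By data processing, it does not increase under a unital channel on $A$ or a channel on $R$, and its expectation does not increase under an instrument on $R$. Hence steps of the first two kinds do not increase its expectation.

We split a transmission from $x$ to $y$ into two stages. First the noise acts while the qubit is still assigned to $x$. If $x\in U$, this changes $\Phi_U$ by exactly $-\sigma$. If $x\notin U$, it does not increase $\Phi_U$. Then the qubit, which we call $q$, is reassigned to $y$. Moving $q$ from $R=qR'$ into $A$ changes $\Phi_U$ by
\[
\ln2+S(\rho_{R'})-S(\rho_{qR'})=N(\rho_{qR'})\in[0,a'].
\]
Moving $q$ out of $A$ is the reverse operation, so it does not increase $\Phi_U$. Altogether, the change in $\Phi_U$ is at most
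\begin{equation}
-\sigma\,\mathbf 1[x\in U]+a'\,\mathbf 1[x\notin U,\ y\in U].\label{eq:change}
\end{equation}

For each node $x$, let $w_x$ be the maximum of $\prod_f\eta_f$ over paths from $x$ to an endpoint of $e$. Then $w_x=1$ at both endpoints of $e$, and $w_x\le H_e$ at every end-node. For every link $f=\{x,y\}$,
\begin{equation}
w_x\ge\eta_fw_y .\label{eq:weights}
\end{equation}
Put $\bar w_x=w_x$ at intermediate nodes and $\bar w_x=0$ at end-nodes. With $U_s=\{x:\bar w_x>s\}$, define the potential
\[
\Psi=\int_0^1\Phi_{U_s}\,ds .
\]
Integrating \eqref{eq:change}, a transmission from $x$ to $y$ through $f$ changes $\Psi$ by
\begin{equation}
\delta\Psi\le-\bar w_x\sigma+\max\{0,\bar w_y-\bar w_x\}\,a' .\label{eq:dpsi}
\end{equation}

\textit{Suppose that $x$ is an intermediate node.} If $f=e$, then $\bar w_x=1$, and $\delta\Psi\le-\sigma$. If $f\ne e$ and $\bar w_y\le\bar w_x$, then $\delta\Psi\le0$. If $f\ne e$ and $\bar w_y>\bar w_x$, then \eqref{eq:aa} and \eqref{eq:weights} give
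\[
\delta\Psi\le w_ya'-w_xa\le(\eta_fw_y-w_x)\,a\le0 .
\]

\textit{Suppose that $x$ is an end-node,} so that the qubit is a probe. If $f\ne e$, then
\[
\delta\Psi\le w_ya'\le w_xa\le2\ln2\cdot H_e .
\]
If $f=e$, then $H_e=1$, and $\delta\Psi+\sigma\le a'+\sigma=a\le2\ln2$.

In all cases, $\delta\Psi+\sigma\mathbf 1[f=e]$ is at most $2\ln2\cdot H_e$ for a probe, and at most zero for any other transmission. We sum over the steps and take expectations. Since $\Psi$ starts at zero and ends nonnegative, the lemma follows.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{th:lower}
Let $e$ be a link with $\kappa_e>0$ in any Pauli network. Every protocol with budget $M$ satisfies
\begin{equation}
\Tr\cF_e\le\frac{6\ln2\cdot MH_e}{\kappa_e^2},\qquad
\Tr[\cF_e^{-1}]\ge\frac{2\kappa_e^2}{MH_e},\label{eq:qfim}
\end{equation}
where the trace of the inverse of a singular matrix is infinite. If $\epsilon\le\kappa_e/6$ and the protocol is $(\epsilon,1/3)$-accurate for $e$, both in the given network and after $\lambda_{e,X}$ is increased by $3\epsilon$, then
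\begin{equation}
M\ge\frac{\kappa_e^2}{337\,\epsilon^2H_e}.\label{eq:lower}
\end{equation}
Moreover, $H_e\le\Lambda_e^\alpha$, where
\begin{equation*}
\alpha=\begin{cases}
2&\text{if all links other than $e$ are biased,}\\
3/2&\text{if they all have independent flips,}\\
1&\text{for arbitrary Pauli links.}
\end{cases}
\end{equation*}
\end{theorem}

\begin{proof}
The first bound in \eqref{eq:qfim} combines Lemmas~\ref{lem:fisher} and~\ref{lem:budget} with \eqref{eq:kappa}. The second follows from $\Tr[\cF_e^{-1}]\ge9/\Tr\cF_e$ and $9/(6\ln2)>2$.

For \eqref{eq:lower}, replace $\lambda_{e,X}$ by $\lambda_{e,X}+z$, with $0\le z\le3\epsilon$. Each probability of the link changes by $\pm z/4$. The result is therefore a Pauli channel with $\kappa\ge\kappa_e/2$, and $H_e$ is unchanged. Let $p(z)$ be the probability that $\hat\lambda_{e,X}\le\lambda_{e,X}+\epsilon$. Accuracy gives $p(0)\ge2/3$ and $p(3\epsilon)\le1/3$. The Fisher information of this binary outcome is $p'^2/(p(1-p))$, and it is at most $\Tr\cF_e$ evaluated at $z$. By \eqref{eq:qfim},
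\[
4p'(z)^2\le24\ln2\cdot MH_e/\kappa_e^2 .
\]
Integrating over $z$ gives $1/3\le3\epsilon\sqrt{6\ln2\cdot MH_e}/\kappa_e$. This implies \eqref{eq:lower}, since $486\ln2<337$.

The bounds on $H_e$ follow by applying Proposition~\ref{prop:eta} to each link of a maximizing path that avoids $e$.
\end{proof}

Let $M_e(\epsilon)$ be the least budget of a protocol that is $(\epsilon,1/3)$-accurate for $e$ in all networks that agree with the given one outside $e$, and whose eigenvalues on $e$ are within $3\epsilon$ of the given ones.

\begin{corollary}\label{cor:tight}
Suppose that Assumption~\ref{as:axis} holds, that $\kappa_e>0$, and that all links other than $e$ are biased. Then, as $\epsilon\to0$,
\begin{equation}
\frac{\kappa_e^2}{337}\le\epsilon^2\Lambda_e^2\,M_e(\epsilon)\le288\ln96+o(1).
\end{equation}
\end{corollary}

\begin{proof}
The lower bound is \eqref{eq:lower}. For the upper bound, run the adaptive protocol with $\delta=1/3$ and with $\lambda_0/2$ in place of $\lambda_0$, and stop it if it would exceed \eqref{eq:upper}. For $\epsilon\le\lambda_0/6$, all the networks in question satisfy Assumption~\ref{as:axis} with this constant, and they have the same $\Lambda_e$.
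\end{proof}

The lower bound applies to protocols that know every other link exactly and use arbitrary entanglement. The upper bound uses neither. In biased networks, these resources can therefore save at most a factor $O(\kappa_e^{-2})$ as $\epsilon\to0$, however deep the link is.

\subsection{Comparison with earlier protocols}

Suppose that $e$ is $d\ge1$ links away from the nearest end-node, and that every other link has $\lambda_f^*=\lambda$ for a fixed $\lambda\in(0,1)$. Then $\Lambda_e=\lambda^d$.

A unicast or Mergecast experiment~\cite{wang2025mergecast} yields one bit, whose polarization is the product of the eigenvalues along the paths used. To depend on $e$, these paths must contain at least $d$ other links leading to $e$ and at least $d$ leading away from it. If the experiment crosses $e$ at most twice, the polarization is $c$ times a product of at most two eigenvalues of $e$, where $|c|\le\lambda^{2d}$. The Fisher information of the bit about any one eigenvalue is then at most
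\[
\frac{4c^2}{1-c^2}\le\frac{4\lambda^{4d}}{1-\lambda^4}.
\]
Fisher information adds over repetitions, so the argument for \eqref{eq:lower} shows that such protocols need $\Omega(\lambda^{-4d}\epsilon^{-2})$ probes. Table~\ref{tab:compare} collects the bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|}
\hline
\textbf{Protocols and links} & \textbf{Probes $\times\,\epsilon^2$}\\
\hline
Unicast or Mergecast, Pauli links & $\Omega(\lambda^{-4d})$\\
\hline
Theorem~\ref{th:upper}, Pauli links & $O(\lambda^{-2d})$\\
\hline
Any protocol, biased links & $\Omega(\lambda^{-2d})$\\
\hline
Any protocol, independent flips & $\Omega(\lambda^{-3d/2})$\\
\hline
Any protocol, Pauli links & $\Omega(\lambda^{-d})$\\
\hline
\end{tabular}
\caption{Cost of estimating a fixed link with $\kappa_e>0$ at depth $d$, as $\epsilon\to0$, when all other links have $\lambda^*_f=\lambda$.}
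\label{tab:compare}
\end{table}

The improvement has a price in hardware. Mergecast needs a single CNOT gate, whereas our protocol needs reversible arithmetic and a register of $O(\lambda_0^{-2}\ell)$ qubits at each node of the route. It also assumes that these gates and registers are free of errors. The lower bound needs no such assumption, since it allows any unital noise at the intermediate nodes.

The exponential cost is due to the absence of state preparation. If intermediate nodes can initialize qubits, as in~\cite{de2023characterization}, then clean bits are free, and an endpoint of $e$ can generate the probe bits itself. The proofs of Lemma~\ref{lem:count} and Proposition~\ref{prop:ratio} then give a protocol with $O(\epsilon^{-2}\ln(16/\delta))$ uses of $e$ and polylogarithmically many uses of each link on a path to an end-node. The two access models in the literature thus give the same identifiability, but their costs differ exponentially in the depth.

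\section{Conclusion}\label{sec:conclusion}

We have given an adaptive protocol that estimates a link of a Pauli network with $O(\Lambda_e^{-2}\epsilon^{-2})$ probes as $\epsilon\to0$, and a bound on the QFIM of every protocol whose intermediate nodes cannot prepare or measure qubits. For biased links, the bounds agree up to a factor that depends only on the target link. The cost of end-to-end estimation is then the cost of delivering entropy deficit to that link.

For depolarizing links, the exponent of $1/\Lambda_e$ remains between $3/2$ and $2$. A better estimate of $\eta$ alone cannot close this gap. For example, a Werner state shows that $\eta>0.265$ when $\lambda=1/2$~\cite{hirche2026conditional}. Any protocol that beats the exponent $2$ must, however, send something other than classical bits along Pauli axes. Indeed, if $\rho=\Pi_P\rho$ before a transmission, then $\cE_f\rho=\cB_{P',\lambda_{f,P}}\rho$ for $P'\ne P$, and $N=C_{P'}$ on both states. By \eqref{eq:flip}, $a'\le(\lambda_f^*)^2a$, so Theorem~\ref{th:lower} holds for such protocols with $\Lambda_e^2$ in place of $H_e$, in every Pauli network. Whether quantum correlations can do better is open. So is the optimal cost when the gates and memories of the intermediate nodes are noisy.

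\end{document}
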